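\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mj}{\mathsf{j}}
\newcommand{\mo}{\mathsf{o}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cur}[1]{\llbracket#1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tan}{Tan}
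\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt\vrule height .3pt width 5pt depth 0pt}}\nolimits}

\title[Boundary tangent cones in every dimension]{Uniqueness of tangent cones at boundary points of pseudo-holomorphic currents of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a pseudo-holomorphic integer rectifiable current of any dimension and codimension has a unique tangent cone at every boundary point. The boundary may be prescribed, with any multiplicity, or free on a submanifold whose CR dimension is less than the complex dimension of the current. The cone is a sum of half-planes and of an algebraic cone. Uniqueness also holds for semicalibrated currents of codimension two, and at corners and subanalytic singularities of a prescribed boundary. The proof replaces the epiperimetric inequality by a relative isoperimetric inequality in projective space.
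\end{abstract}

\maketitle

\section{Introduction}

Given an $m$-dimensional integer rectifiable current $T$, let $T_{x,r}$ be its push-forward under $y\mapsto (y-x)/r$. When $T$ minimizes area, or almost does, every sequence $r_k\to0$ has a subsequence along which $T_{x,r_k}$ tends to a cone. Whether this cone depends on the sequence is one of the basic open questions of the regularity theory. For calibrated currents it is raised in \cite{HL2}.

For $m=2$ the cone is unique. White \cite{White} proved this at interior points by an epiperimetric inequality, and De Lellis, Spadaro and Spolaor \cite{DSS} extended the proof to almost minimizers. Hirsch and Marini \cite{HM} treated boundary points, and De Lellis, Nardulli and Steinbr\"uchel \cite{DNS} allowed any boundary multiplicity. These arguments start from the fact that the cross-section of the cone consists of circles and half-circles.

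For $m>2$ the cross-section can be singular and have multiplicity. At the boundary, uniqueness is known in situations where the cone is a union of half-spaces: in codimension one \cite{HS}, at points of least density \cite{Allard, Fleschler}, and at collapsed points \cite{DDHM}. Simon's method \cite{Simon83} needs a smooth cross-section of multiplicity one. In the interior there is an important class for which arbitrary cones can be handled: Bellettini \cite{Bellettini} proved uniqueness for pseudo-holomorphic cycles in smooth almost complex manifolds. The case of surfaces had been treated by Pumberger and Rivi\`ere \cite{PR}.

Here we settle the boundary problem for this class, in all dimensions and with no hypothesis on the cone or on the density. The class contains the solutions of the complex Plateau problem \cite{HL1}, and the analytic sets attached to totally real manifolds studied by Chirka \cite{Chirka}. Those works describe the current near almost every boundary point. The remaining points can be complicated even when all data are smooth: they can form a set of full dimension in the boundary \cite{DDHM}, and the topology can be infinite \cite{DDH}.

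A \emph{modulus} is a concave nondecreasing function $\varpi\ge0$ with $\varpi(0)=0$. It is \emph{Dini} if $\int_0^1\varpi(r)\,dr/r<\infty$. A tensor field is Dini if it locally has a Dini modulus of continuity. A $C^1$ submanifold is $C^{1,\mathrm{Dini}}$ if its tangent plane is Dini. Submanifolds are assumed closed in the ambient open set.

\begin{definition}
Let $T$ be an integer rectifiable current of locally finite mass in an open set $U\subset\R^N$.

If $J$ is an almost complex structure on $U$, then $T$ is \emph{pseudo-holomorphic} if $\vec T(x)$ is a $J(x)$-complex plane with its complex orientation for $\norm T$-a.e.\ $x$.

If $g$ is a metric and $\varphi$ is a form of $g$-comass at most one, then $T$ is \emph{semicalibrated} by $(g,\varphi)$ if $\varphi(\vec T)=\abs{\vec T}_g$ holds $\norm T$-a.e.
\end{definition}

We say that $T_{x,r}\to S$ \emph{at a power rate} if there are $C,\beta>0$ such that
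\begin{equation}\label{eq:rate}
\abs{T_{x,r}(\vartheta)-S(\vartheta)}\le Cr^\beta\norm\vartheta_{C^1}
\end{equation}
for all small $r$ and all test forms $\vartheta$ supported in $B_1$. An \emph{algebraic cone} is a finite, possibly empty, sum of homogeneous complex algebraic varieties with positive integer multiplicities. A \emph{complex half-plane} is a half of a complex $p$-plane, bounded by a real hyperplane through the origin and carrying the complex orientation.

\begin{theorem}\label{thm:main}
Let $J$ be a Dini almost complex structure on $U\subset\R^{2n}$ and let $M\subset U$ be a $C^{1,\mathrm{Dini}}$ submanifold. Let $T$ be a pseudo-holomorphic current of dimension $2p$ with $\spt\partial T\subset M$. Let $x\in M$, and suppose that $\Tan_xM$ contains no complex subspace of complex dimension $p$. Then, as $r\to0$,
\[
T_{x,r}\to S=\sum_{j=1}^{k}Q_j\cur{H_j}+V
\]
in the sense of currents. Here $k\ge0$, the $Q_j$ are positive integers, the $H_j$ are complex half-planes with $\partial H_j\subset\Tan_xM$, and $V$ is an algebraic cone, all with respect to $J(x)$. If $J$ is H\"older continuous and $M$ is $C^{1,\alpha}$, the convergence has a power rate.
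\end{theorem}

The condition on $\Tan_xM$ is automatic when $\dim M=2p-1$. This is the case of a prescribed boundary $\partial T=Q\cur M$, with any multiplicity $Q$. When $\dim M\ge 2p$ the boundary is free, and we do not assume that $\partial T$ has finite mass. For $p=1$ this is the totally real boundary condition. Neither the condition on $\Tan_xM$ nor the Dini condition on $J$ can be dropped (Remark \ref{rem:sharp}). To our knowledge, for $p\ge2$ the theorem is new already for complex analytic sets and smooth $M$.

The next theorem shows that the boundary uniqueness known for semicalibrated surfaces also holds in \emph{co}dimension two.

\begin{theorem}\label{thm:codim}
Let $T$ be an $m$-dimensional current in $U\subset\R^N$, semicalibrated by a Dini pair $(g,\varphi)$, where $m\ge2$ and $m\in\{2,N-2\}$. Suppose that $\spt\partial T$ lies in an $(m-1)$-dimensional $C^{1,\mathrm{Dini}}$ submanifold $\Gamma$. Then $T$ has a unique tangent cone at every point of $\Gamma$. If $g$ and $\varphi$ are H\"older continuous and $\Gamma$ is $C^{1,\alpha}$, the convergence has a power rate.
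\end{theorem}

A prescribed boundary may also be singular.

\begin{theorem}\label{thm:singular}
Let $T$ have dimension $m\ge2$. Suppose that it is pseudo-holomorphic for a H\"older continuous $J$, or that $m\in\{2,N-2\}$ and it is semicalibrated by a H\"older continuous pair. Suppose that $\partial T$ is integer rectifiable with bounded multiplicity, and is supported either in a finite union of $(m-1)$-dimensional $C^{1,\alpha}$ submanifolds or in a closed subanalytic set of dimension $m-1$. Then at every point $T_{x,r}$ converges to a unique cone, at a power rate.
\end{theorem}

All three statements follow from Theorem \ref{thm.precise}, which involves no minimality. It requires only an upper density bound and a Dini condition on the $L^2$ distance of the tangent planes from the complex ones. The question remains open for general area minimizers of dimension larger than two.

The proof does not construct competitors. We push $T$ forward to $\CP^{n-1}$, as is done in \cite{PR} and, through a blow-up of the origin, in \cite{Bellettini}. The mass of the image of an annulus is essentially the drop in the monotonicity formula, which is quadratic in the deviation of $T$ from a cone. The boundary of the image is linear in this deviation, so the isoperimetric inequality by itself loses a power. We recover that power by applying the inequality, around each point, at the largest scale at which the image has a definite density. Stopping at such a scale is the device behind the boxing inequality \cite{Gustin} and the Sobolev inequality of \cite{MS}. The free boundary is removed by an explicit Lipschitz retraction.

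In Section \ref{sec.mono} we straighten the boundary and prove the density bound. Section \ref{sec.hopf} contains the estimate that replaces the epiperimetric inequality. In Section \ref{sec.final} we prove Theorem \ref{thm.precise} and deduce Theorem \ref{thm:main}. Section \ref{sec.remarks} contains the proofs of Theorems \ref{thm:codim} and \ref{thm:singular}, and the examples.

Our notation follows \cite{Federer, Simon}. We write $T_r=T_{0,r}$ and $d(x)=\abs x$. We denote by $x^\perp$ the component of $x$ normal to $\vec T(x)$, so that $\abs{x^\perp}=\abs{x\wedge\vec T(x)}$. We use three classical facts.
\begin{itemize}
\item[(F1)] The push-forward of a flat chain by a Lipschitz map depends only on the restriction of the map to the support \cite[4.1.15]{Federer}. In particular, a locally flat chain supported in a linear subspace annihilates every test form whose pull-back to that subspace is zero.
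\item[(F2)] A $k$-dimensional locally flat chain with $\cH^k$-null support is zero \cite[4.1.20]{Federer}.
\item[(F3)] An integer rectifiable cycle in an open subset of $\C^n$, whose tangent planes are complex and positively oriented, is a locally finite sum of irreducible analytic sets with positive integer multiplicities \cite{King}.
\end{itemize}

\section{Almost monotonicity at boundary points}\label{sec.mono}

We may always assume $n>p$, by adding a factor $\C$ to the ambient space. We write $\C^n=\C^{p-1}\times\C^{n-p+1}$, with coordinates $(z,w)$ and $w=u+iv$, and set
\[
\Sigma:=\{v=0\},\qquad \varphi_0:=\frac{\omega^p}{p!},
\]
where $\omega$ is the standard K\"ahler form. On $\Sigma$ the form $\omega$ restricts to the K\"ahler form of $\C^{p-1}$, so $\varphi_0$ restricts to zero. A real subspace that contains no complex $p$-plane is complex linearly equivalent to $\C^k\times\R^l\times\{0\}$ for some $k<p$. It can therefore be moved into $\Sigma$ by a complex linear automorphism.

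\begin{lemma}\label{lem:straight}
Let $J$ and $M$ be as in Theorem \ref{thm:main}, with modulus $\varpi$ and $x=0$. After a linear change of coordinates, $J(0)=i$ and $\Tan_0M\subset\Sigma$. Moreover, near $0$:
\begin{itemize}
\item[(i)] there is a $C^1$ diffeomorphism $\Phi$ with $\Phi(0)=0$, $D\Phi(0)=\mathrm{Id}$ and $\Phi(M)\subset\Tan_0M$, such that $D\Phi$ and $\tilde J:=\Phi_*J$ have modulus $C\varpi$;
\item[(ii)] there are linear automorphisms $L_a$, depending on $a$ with modulus $C\varpi$, such that $L_0=\mathrm{Id}$, $L_a\tilde J(a)=iL_a$ and $L_a\Sigma=\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion follows from the remark above. Write $M$ as the graph of $\gamma$ over $\Tan_0M$, and let $\Phi(x'+x'')=x'+x''-\gamma(x')$. This gives (i). For (ii) put
\[
L_a\xi:=\Big(\tfrac12\big(z(\xi)-iz(\tilde J(a)\xi)\big),\ v(\tilde J(a)\xi)+iv(\xi)\Big).
\]
This map is complex linear from $\tilde J(a)$ to $i$, it preserves $v$, and it is the identity for $a=0$.
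\end{proof}

Straightening does not affect blow-ups. Indeed $\Phi_r(x):=\Phi(rx)/r$ satisfies $\norm{\Phi_r-\mathrm{id}}_{C^1(B_2)}\le C\varpi(r)$. Hence, if $\norm T(B_r)\le Cr^m$ for small $r$,
\begin{equation}\label{eq:undo}
\abs{T_r(\vartheta)-(\Phi_\sharp T)_r(\vartheta)}=\abs{T_r(\vartheta-\Phi_r^*\vartheta)}\le C\varpi(r)\norm\vartheta_{C^1}
\end{equation}
for $\vartheta$ supported in $B_1$.

\begin{proposition}\label{prop:density}
Let $T$ be an $m$-dimensional current near $0\in\R^N$, semicalibrated by a pair $(g,\varphi)$ with Dini modulus $\varpi$. Let $Z$ be a linear subspace such that $\varphi_a$ restricts to zero on $Z$ for all $a\in Z$. Let $G$ be an integer rectifiable $(m-1)$-current with $\spt(\partial T-G)\subset Z$ and
\begin{equation}\label{eq:angle}
\sup_{a}\int\frac{\abs{(x-a)\wedge\vec G(x)}}{\abs{x-a}^m}\,d\norm G(x)<\infty,
\end{equation}
the supremum being over $a$ near $0$. Then $\norm T(B_s(a))\le Cs^m$ whenever $\abs a$ and $s$ are small.
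\end{proposition}

\begin{proof}
Fix $a$, and use linear coordinates in which $g_a$ is Euclidean. They differ from the original ones by uniformly bounded factors. Let $f(r):=\norm T(B_r(a))$. Consider small radii $r$ such that either $a\in Z$ or $B_r(a)\cap Z=\emptyset$.

The form $\eta:=\iota_{x-a}\varphi_a$ satisfies $d\eta=m\varphi_a$, and it pulls back to zero on $Z$ if $a\in Z$. By (F1), $T(d(\chi\eta))=G(\chi\eta)$ for every radial cut-off $\chi$ supported in $B_r(a)$. Also $\varphi_a(\vec T)\ge1-C\varpi(r)$ in that ball. Letting $\chi$ tend to the indicator function of the ball, we obtain for a.e.\ $r$
\[
m(1-C\varpi(r))f(r)\le rf'(r)+\int_{B_r(a)}\abs{(x-a)\wedge\vec G}\,d\norm G .
\]
We divide by $r^{m+1}$ and integrate. Since $f$ is nondecreasing, the Dini condition and \eqref{eq:angle} give
\[
s^{-m}f(s)\le C\big(r^{-m}f(r)+1\big)\qquad\text{for }s<r.
\]
For $a\in Z$ we take a fixed $r$ and conclude. For $a\notin Z$ the same inequality reduces the claim to radii $s\ge c\dist(a,Z)$. Then $B_s(a)$ lies in a ball of radius $Cs$ centred on $Z$.
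\end{proof}

\section{The Hopf projection and a substitute for the epiperimetric inequality}\label{sec.hopf}

In this section and the next one $m=2p$. For a unit simple $m$-vector $\xi$ in $\C^n$, let $\tau(\xi)$ be its distance from the set of positively oriented complex $p$-planes. On $T$ we write $\tau=\tau(\vec T)$.

\begin{assumption}\label{ass}
$T$ and $G$ are integer rectifiable currents in $B_1\subset\C^n$, of dimensions $m$ and $m-1$, and there is $\Lambda\ge1$ such that:
\begin{itemize}
\item[(a1)] $\norm T(B_s(a)\cap B_1)\le\Lambda s^m$ for all $a$ and $s$;
\item[(a2)] $\spt(\partial T-G)\subset\Sigma$, and $\norm G(B_r)\le\Lambda r^{m-1}$ for $r\le1$;
\item[(a3)] $\int_0^1\sqrt{\bD(r)}\,dr/r\le\Lambda$, where
\[
\bD(r):=r^{-m}\int_{B_r}\tau^2\,d\norm T+r^{-m}\int_{B_r}\abs{x\wedge\vec G}\,d\norm G .
\]
\end{itemize}
\end{assumption}

The current $G$ is needed only for Theorem \ref{thm:singular}. Constants below depend on $n$ and $\Lambda$, unless we say otherwise.

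Let $X=\CP^{n-1}$ and let $\pi:\C^n\setminus\{0\}\to X$ be the projection. We normalize the Fubini--Study metric so that $\pi$ is a Riemannian submersion on the unit sphere, and put $\Omega:=\omega_{FS}^p/p!$. This form is closed and has comass one. Let $\Pi_x$ be the orthogonal projection onto $(\C x)^\perp$, extended to multivectors. Then $D\pi(x)$ is $\abs x^{-1}\Pi_x$ followed by a complex linear isometry. Hence $\pi^*\Omega(\xi)=\abs x^{-m}\varphi_0(\Pi_x\xi)$.

The form $\sigma:=\abs x^{-m}\iota_x\varphi_0$ satisfies
\begin{equation}\label{eq:primitive}
d\sigma=m\abs x^{-m}\big(\varphi_0-d\abs x\wedge\iota_{x/\abs x}\varphi_0\big)=m\,\pi^*\Omega ,
\end{equation}
because $ix$ is $\omega$-orthogonal to the real hyperplane $\{x\}^\perp$. The pull-back of $\sigma$ to $\Sigma\setminus\{0\}$ is zero, and therefore so is that of $\pi^*\Omega$.

\begin{lemma}\label{lem:pointwise}
Let $\abs x=1$, let $\xi$ be a unit simple $m$-vector, and put $t=\abs{x\wedge\xi}$ and $\tau=\tau(\xi)$. Then
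\begin{equation}\label{eq:pointwise}
\abs{\Pi_x\xi}\le C(t^2+\tau^2),\qquad t^2\le2\varphi_0(\Pi_x\xi)+C\tau^2 .
\end{equation}
Every unit $(m-1)$-vector $\zeta$ in the plane of $\xi$ satisfies $\abs{\Pi_x\zeta}\le C(t+\tau)$.
\end{lemma}

\begin{proof}
Let $\xi_0$ be a complex plane closest to $\xi$ and $t_0=\abs{x\wedge\xi_0}$, so that $\abs{t-t_0}\le\tau$. Choose a unitary basis $e_1,\dots,e_p$ of $\xi_0$ with $e_2,\dots,e_p$ orthogonal to $\C x$. The map $\Pi_x$ is complex linear and fixes $e_2,\dots,e_p$. The vector $\Pi_xe_1$ is orthogonal to their complex span and has length $t_0$. Hence
\[
\abs{\Pi_x\xi_0}=\varphi_0(\Pi_x\xi_0)=t_0^2 .
\]
Choose an oriented orthonormal basis $f_1,\dots,f_m$ of $\xi$ within $C\tau$ of $e_1,ie_1,\dots,e_p,ie_p$. Expanding the wedge product gives $\abs{\Pi_x\xi-\Pi_x\xi_0}\le C(t_0\tau+\tau^2)$, and \eqref{eq:pointwise} follows. Finally, the plane of $\zeta$ contains a unit vector $f$ in the span of $f_1$ and $f_2$, and $\abs{\Pi_xf}\le C(t+\tau)$.
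\end{proof}

We introduce four measures on $B_1\setminus\{0\}$, the last of which is signed:
\begin{align*}
\me&:=\abs x^{-m-2}\abs{x^\perp}^2\,\norm T, &
\lambda&:=\abs x^{-m}\big(\tau^2\norm T+\abs{x\wedge\vec G}\,\norm G\big),\\
\mj&:=\abs x^{-m}\abs{\Pi_x\vec T}\,\norm T, &
\mo&:=\pi^*\Omega(\vec T)\,\norm T .
\end{align*}
The density of $\mj$ with respect to $\norm T$ is the Jacobian of $\pi$ along $T$. By Lemma \ref{lem:pointwise},
\begin{equation}\label{eq:measures}
\abs\mo\le\mj\le C(\me+\lambda),\qquad \me\le2\mo+C\lambda,\qquad\text{and hence}\qquad \mj\le C\mo+C'\lambda .
\end{equation}

The image of the free boundary lies in the compact set $P:=\pi(\Sigma\setminus\{0\})$. The next lemma shows that this part of the boundary can be ignored.

\begin{lemma}\label{lem:iso}
There are dimensional constants $\delta_0\in(0,1)$ and $C$ with the following property. Let $W$ and $Y$ be integer rectifiable currents of finite mass and of dimensions $m$ and $m-1$, supported in a ball of $X$ of radius at most $\delta_0$. If $\spt(\partial W-Y)\subset P$, then
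\[
\abs{W(\Omega)}\le C\,\bM(Y)^{\frac m{m-1}} .
\]
\end{lemma}

\begin{proof}
For $w\in\C^{n-p+1}$ let $q=\sum_jw_j^2$, and define
\[
\rho_0(w):=\frac{\abs q\,w+q\,\bar w}{2\abs w^2},\qquad\rho_0(0):=0 .
\]
This map is Lipschitz, and $\rho_0(cw)=c\rho_0(w)$ for $c\in\C$. It fixes the real vectors. If $q=\abs qe^{2i\theta}$, the numerator equals $2\abs qe^{i\theta}\operatorname{Re}(e^{-i\theta}w)$, so every value of $\rho_0$ is a complex multiple of a real vector. Thus $(z,w)\mapsto(z,\rho_0(w))$ induces a Lipschitz retraction $\rho$ of a neighbourhood of $P$ onto $P$.

Every rectifiable $m$-current supported in $P$ annihilates $\Omega$. Indeed, $P\cap\{w=0\}$ is $\cH^m$-null. The rest of $P$ is a smooth submanifold, onto which $\pi$ maps $\Sigma\setminus\{w=0\}$ submersively, and $\pi^*\Omega$ restricts to zero on $\Sigma$.

If the ball misses $P$, put $\tilde W:=W$, so that $\partial\tilde W=Y$. Otherwise, for $\delta_0$ small, the ball lies in the domain of $\rho$, and we put $\tilde W:=W-\rho_\sharp W$. By (F1), $\rho_\sharp$ fixes the flat chain $\partial W-Y$, so that $\partial\tilde W=Y-\rho_\sharp Y$.

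In both cases $\tilde W(\Omega)=W(\Omega)$, the cycle $\partial\tilde W$ is integral with mass at most $C\bM(Y)$, and $\tilde W$ is supported in a small coordinate ball. The Euclidean isoperimetric inequality gives $W'$ in that ball with $\partial W'=\partial\tilde W$ and $\bM(W')\le C\bM(Y)^{m/(m-1)}$. Since $\Omega$ is exact there, $\tilde W(\Omega)=W'(\Omega)$.
\end{proof}

We come to the main estimate. It bounds the deviation of $T$ from a cone on an annulus of any length by the deviation at the two ends, and it is linear.

\begin{proposition}\label{prop:key}
There are $\varepsilon>0$ and $C_0\ge2$, depending only on $n$ and $\Lambda$, such that the following holds under Assumption \ref{ass}. Let $0<4r\le R\le\frac12$ and
\[
A:=\{r\le\abs x<R\},\qquad A':=\{r\le\abs x<2r\}\cup\{R/2\le\abs x<R\}.
\]
If $\me(A)+\lambda(A)\le\varepsilon$, then
\begin{equation}\label{eq:key}
\me(A)\le C_0\big(\me(A')+\lambda(A)\big).
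\end{equation}
\end{proposition}

\begin{proof}
Consider on $X$ the measures
\[
\mu:=\pi_\sharp(\mj\res A),\qquad\nu:=\pi_\sharp(\me\res A'+\lambda\res A).
\]
By \eqref{eq:measures} we have $\me(A)\le2\mu(X)+C\lambda(A)$, so it suffices to prove $\mu(X)\le C\nu(X)$. Let $D_s(y)$ denote the closed ball in $X$. We use a small constant $\kappa\in(0,1)$, fixed in Step 3. Until then no constant $C$ depends on $\kappa$.

\smallskip
\emph{Step 1: the stopping radius.} By the area formula, $\mu$ is $\cH^m$ restricted to a rectifiable set, with a positive integer multiplicity. This is where integrality is needed. At $\mu$-a.e.\ point $y$, the limit of $s^{-m}\mu(D_s(y))$ as $s\to0$ is therefore at least the volume of the unit ball of $\R^m$. We take $\kappa$ smaller than this volume.

Since $\mu(X)\le C\varepsilon$, we can choose $\varepsilon$ in terms of $\kappa$ so that $\mu(X)<\kappa(\delta_0/2)^m$. For $\mu$-a.e.\ $y$ the number
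\[
\delta=\delta(y):=\sup\{s>0:\mu(D_s(y))\ge\kappa s^m\}
\]
then belongs to $(0,\delta_0/2]$, and
\begin{equation}\label{eq:stop}
\mu(D_\delta(y))\ge\kappa\delta^m,\qquad\mu(D_s(y))<\kappa s^m\quad\text{for }s>\delta .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\nu(D_{2\delta}(y))>\kappa^2\delta^m .
\end{equation}
Suppose that this fails. We drop $y$ from the notation and put $K:=\pi^{-1}(D_{2\delta})$.

\smallskip
\emph{Step 2: a current with small boundary.} For every $\ell>0$, the set $K\cap\{\ell\le\abs x<2\ell\}$ lies within distance $C\delta\ell$ of a two-dimensional disc of radius $2\ell$. It is covered by $C\delta^{-2}$ balls of radius $\delta\ell$. So (a1) gives
\[
\int_{K\cap A'}\abs x^{-m}\,d\norm T\le C\delta^{m-2}.
\]
Write $t=\abs{x^\perp}/\abs x$. By the Cauchy--Schwarz inequality,
\[
\int_{K\cap A'}\abs x^{-m}(t+\tau)\,d\norm T\le C\big(\delta^{m-2}\,\nu(D_{2\delta})\big)^{1/2}\le C\kappa\delta^{m-1}.
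\]
By the coarea inequality we can choose $s_1\in(r,2r)$ and $s_2\in(R/2,R)$ such that the slices $Z_i:=\langle T,d,s_i\rangle$ are rectifiable, are tangent to $T$, and satisfy
\begin{equation}\label{eq:slices}
\int_K\abs x^{1-m}(t+\tau)\,d\norm{Z_i}\le C\kappa\delta^{m-1}.
\end{equation}
We may also require that the slicing formula holds at $s_1$ and $s_2$ in $B_1\setminus\Sigma$, where $T$ is locally integral with boundary $G$. Put $A'':=\{s_1<\abs x<s_2\}$ and
\[
W:=\pi_\sharp(T\res A''),\qquad Y:=\pi_\sharp(Z_2-Z_1+G\res A'').
\]
Then $\spt(\partial W-Y)\subset P$ and $\norm W\le\mu$.

By Lemma \ref{lem:pointwise}, the Jacobian of $\pi$ along $Z_i$ is at most $C\abs x^{1-m}(t+\tau)$. Along $G$ it is at most $\abs x^{-m}\abs{x\wedge\vec G}$, because $\Pi_x$ factors through the orthogonal projection onto $\{x\}^\perp$. From \eqref{eq:slices} we get
\[
\norm Y(D_{2\delta})\le C\kappa\delta^{m-1}+\nu(D_{2\delta})\le C\kappa\delta^{m-1}.
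\]
By \eqref{eq:stop} there is $s\in(\delta,2\delta)$ such that the slice $Z$ of $W$ by $\partial D_s$ is rectifiable, satisfies the slicing formula in $X\setminus P$, and has
\[
\bM(Z)\le\delta^{-1}\mu(D_{2\delta})\le2^m\kappa\delta^{m-1}.
\]
Thus $\partial(W\res D_s)$ agrees outside $P$ with $Z+Y\res D_s$, which has mass at most $C\kappa\delta^{m-1}$.

\smallskip
\emph{Step 3: proof of the claim.} Lemma \ref{lem:iso} gives
\[
\mo\big(\pi^{-1}(D_s)\cap A''\big)=(W\res D_s)(\Omega)\le C\kappa^{\frac m{m-1}}\delta^m .
\]
We use $\mj\le C\mo+C'\lambda$ on $A''$, and $\mj\le C(\me+\lambda)$ on $A\setminus A''\subset A'$. This yields
\[
\kappa\delta^m\le\mu(D_s)\le C\kappa^{\frac m{m-1}}\delta^m+C\nu(D_{2\delta})\le C\big(\kappa^{\frac m{m-1}}+\kappa^2\big)\delta^m .
\]
This is impossible if $\kappa$ is small in terms of $n$ and $\Lambda$. We fix such a $\kappa$, and then $\varepsilon$. This proves \eqref{eq:claim}.

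\smallskip
\emph{Step 4: covering.} Vitali's lemma gives points $y_i$, with radii $\delta_i=\delta(y_i)$, such that the balls $D_{2\delta_i}(y_i)$ are disjoint and the balls $D_{10\delta_i}(y_i)$ cover $\mu$-almost all of $X$. By \eqref{eq:stop} and \eqref{eq:claim},
\[
\mu(X)\le10^m\kappa\sum_i\delta_i^m\le10^m\kappa^{-1}\sum_i\nu(D_{2\delta_i}(y_i))\le10^m\kappa^{-1}\nu(X).\qedhere
\]
\end{proof}

\section{Boundary tangent cones and proof of Theorem \ref{thm:main}}\label{sec.final}

We measure the deviation of $T$ from a cone at scale $r$ by
\[
\bE(r):=r^{-m-2}\int_{B_r}\abs{x^\perp}^2\,d\norm T .
\]
Monotonicity makes $\bE$ integrable with respect to $dr/r$. Uniqueness follows from the integrability of its square root.

\begin{theorem}\label{thm.precise}
Under Assumption \ref{ass} the following hold.
\begin{itemize}
\item[(i)] $\int_0^{1/2}\sqrt{\bE(r)}\,dr/r\le C(n,\Lambda)$.
\item[(ii)] As $r\to0$, $T_r$ converges to an integer rectifiable cone $S$ calibrated by $\varphi_0$, and $\norm{T_r}\rightharpoonup\norm S$.
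\item[(iii)] If $\bD(r)\le\Lambda r^\alpha$ for some $\alpha>0$, the convergence has a power rate.
\item[(iv)] If $G=0$, then $S=\sum_{j=1}^kQ_j\cur{H_j}+V$. Here the $Q_j$ are positive integers, the $H_j$ are complex half-planes with $\partial H_j\subset\spt\partial S$, and $V$ is an algebraic cone.
\end{itemize}
\end{theorem}

\begin{proof}
For $k\ge1$ let $A_k:=\{2^{-k-1}\le\abs x<2^{-k}\}$, $e_k:=\me(A_k)$ and $\lambda_k:=\lambda(A_k)$. Since $r^m\bD(r)$ is nondecreasing,
\[
\sqrt{\bD(r)}\le C\int_r^{4r/3}\sqrt{\bD(t)}\,\frac{dt}t\qquad\text{for }r\le\tfrac34 .
\]
Hence $\bD$ is bounded on $(0,\frac34]$ and tends to $0$ with $r$. Moreover $\lambda_k\le2^m\bD(2^{-k})$, so
\begin{equation}\label{eq:errors}
\sum_k\sqrt{\lambda_k}\le C,\qquad\lambda(B_{3/4}\setminus\{0\})\le C .
\end{equation}

\smallskip
\emph{Step 1: monotonicity.} For small $\ell>0$, let $\chi$ be a radial cut-off equal to $1$ on $\{\ell\le\abs x\le\frac12\}$, supported in $\{\frac\ell2\le\abs x\le\frac34\}$, with $\abs{\nabla\chi}\le C/\abs x$. By \eqref{eq:primitive} and (F1),
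\[
m\int\chi\,d\mo=G(\chi\sigma)-T(d\chi\wedge\sigma)\le\lambda(B_{3/4}\setminus\{0\})+C\Lambda .
\]
We use $\me\le2\mo+C\lambda$ and let $\ell\to0$. This gives
\begin{equation}\label{eq:sum}
\sum_ke_k\le C .
\end{equation}

\smallskip
\emph{Step 2: proof of {\rm(i)}.} Let $\theta:=1-1/C_0$, and fix an integer $L\ge1$ with $(2L+1)\theta^{L/2}\le\frac12$. Call $k$ \emph{good} if $k>L$ and $\sum_{\abs{j-k}\le L}(e_j+\lambda_j)\le\varepsilon$. By \eqref{eq:errors} and \eqref{eq:sum}, at most $C$ indices are not good.

For a good $k$ put $S_i:=\sum_{\abs{j-k}\le i}e_j$ and $\ell_k:=\sum_{\abs{j-k}\le L}\lambda_j$. For $1\le i\le L$, apply Proposition \ref{prop:key} to the union of the $A_j$ with $\abs{j-k}\le i$. It gives $S_i\le C_0(S_i-S_{i-1}+\ell_k)$, that is, $S_{i-1}\le\theta S_i+\ell_k$. Iterating,
\begin{equation}\label{eq:window}
e_k\le\theta^L\sum_{\abs{j-k}\le L}e_j+C_0\ell_k .
\end{equation}
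We take square roots and sum over the good $k\le k_1$. The other indices contribute at most $C$. By the choice of $L$ and \eqref{eq:errors},
\[
\sum_{k\le k_1}\sqrt{e_k}\le\frac12\sum_{k\le k_1+L}\sqrt{e_k}+C\le\frac12\sum_{k\le k_1}\sqrt{e_k}+C .
\]
Thus $\sum_k\sqrt{e_k}\le C$. Assertion (i) follows, because
\begin{equation}\label{eq:Ee}
\bE(r)\le2^{m+2}\sum_{j\ge k}2^{-(m+2)(j-k)}e_j\qquad\text{for }2^{-k-1}\le r\le2^{-k}.
\end{equation}

\smallskip
\emph{Step 3: no concentration on $\Sigma$.} We show that there is $\gamma>0$ such that
\begin{equation}\label{eq:noconc}
\norm{T_r}\big(B_1\cap\{\abs v<\delta\}\big)\le C\big(\delta^\gamma+\sqrt{\bD(2r)}\big)\qquad\text{for }r\le\tfrac14,\ \delta>0 .
\end{equation}
Each monomial of $\varphi_0$ contains some $dv_j$. Hence $\varphi_0=d\eta$ for a form $\eta$ whose coefficients are linear in $v$.

Fix a cut-off $\psi$ supported in $B_2$ with $\psi=1$ on $B_1$, and put $h(\delta):=\int_{\{\abs v<\delta\}}\psi\,d\norm{T_r}$. Let $\chi_\delta$ be a cut-off equal to $1$ for $\abs v\le\delta$, supported in $\{\abs v<2\delta\}$, with $\abs{\nabla\chi_\delta}\le C/\delta$. With $f=\psi\chi_\delta$, (F1) gives
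\[
T_r(f\varphi_0)=G_r(f\eta)-T_r(df\wedge\eta)\le C\delta+C\big(h(2\delta)-h(\delta)\big).
\]
Since $1-\varphi_0(\vec T)\le C\tau$, we also have $h(\delta)\le T_r(f\varphi_0)+C\sqrt{\bD(2r)}$. Therefore
\[
h(\delta)\le\theta'h(2\delta)+\delta+\sqrt{\bD(2r)}
\]
for some $\theta'<1$ depending only on $n$ and $\Lambda$. Since $h\le C$, iteration gives \eqref{eq:noconc}.

\smallskip
\emph{Step 4: proof of {\rm(ii)}.} Let $\vartheta$ be a test form supported in $B_1\setminus\Sigma$. Cartan's formula and (a2) give
\[
-r\frac d{dr}T_r(\vartheta)=T_r(\iota_xd\vartheta)+G_r(\iota_x\vartheta).
\]
For $r\le\frac14$ the right-hand side is bounded in modulus by $C\norm\vartheta_{C^1}\big(\sqrt{\bE(r)}+\bD(r)\big)$.

A general $\vartheta$ supported in $B_1$ is the sum of $\chi_\delta\vartheta$ and $(1-\chi_\delta)\vartheta$. We use \eqref{eq:noconc} for the first term and the last bound for the second. For $s<r\le\frac14$ and $\delta<1$ we get
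\begin{equation}\label{eq:cauchy}
\frac{\abs{T_r(\vartheta)-T_s(\vartheta)}}{C\norm\vartheta_{C^1}}\le\delta^\gamma+\sqrt{\bD(2r)}+\sqrt{\bD(2s)}+\frac1\delta\int_0^r\big(\sqrt\bE+\sqrt\bD\big)\,\frac{dt}t .
\end{equation}
By (i) and (a3), the integral tends to $0$ with $r$. Hence $T_r$ converges in $B_1$, and by scaling in all of $\C^n$. The limit $S$ has locally finite mass. It is a cone, because it is the limit of the whole family.

Outside $\Sigma$ the boundaries $\partial T_r=G_r$ have locally bounded mass, so $S$ is integer rectifiable there by the closure theorem. By \eqref{eq:noconc}, $\norm S(\Sigma)=0$. Thus $S$ is integer rectifiable in $\C^n$. For each test function $\psi\ge0$ we have $\norm{T_r}(\psi)-T_r(\psi\varphi_0)\to0$. Consequently
\[
\norm S(\psi)\le\lim_{r\to0}\norm{T_r}(\psi)=S(\psi\varphi_0)\le\norm S(\psi),
\]
which completes the proof of (ii).

\smallskip
\emph{Step 5: proof of {\rm(iii)}.} Here constants may depend on $T$ and $\alpha$. Let $a_k:=\sup_{j\ge k}e_j$. All large $k$ are good, so \eqref{eq:window} gives $a_k\le\frac12a_{k-L}+C2^{-\alpha k}$ for large $k$. Hence $a_k\le C2^{-\beta_0k}$ for any fixed $0<\beta_0<\min\{\alpha,1/L\}$. By \eqref{eq:Ee}, $\bE(r)\le Cr^{\beta_0}$. Taking $\delta=r^{\beta_0/4}$ and $s\to0$ in \eqref{eq:cauchy} gives \eqref{eq:rate}.

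\smallskip
\emph{Step 6: proof of {\rm(iv)}.} Now $\spt\partial S\subset\Sigma$. By (F3), $S=\sum_ik_i\cur{X_i}$, where the $X_i$ are irreducible analytic subsets of $\C^n\setminus\Sigma$ and $k_i>0$. Let $\hat\Sigma$ be the real algebraic set of those $(z,w)$ for which $w$ is a complex multiple of a real vector. The regular part of $X_i$ is connected, so $X_i$ either lies in $\hat\Sigma$ or meets it in an $\cH^m$-null set.

The components of the second kind add up to $V_0:=S\res(\C^n\setminus\hat\Sigma)$. In particular $\spt\partial V_0\subset\Sigma$. Since $S$ is a cone, its tangent plane at a.e.\ $x$ contains $x$, and hence $ix$. The open set $\C^n\setminus\hat\Sigma$ is invariant under the rotations $x\mapsto e^{is}x$, and $V_0$ is a cycle in it. By the homotopy formula, $V_0$ is invariant under these rotations in that set. As it has no mass on $\hat\Sigma$, it is invariant in $\C^n$. Therefore
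\[
\spt\partial V_0\subset\Sigma\cap i\Sigma=\{w=0\}.
\]
This subspace has dimension $m-2$, so $\partial V_0=0$ by (F2). By (F3) and Chow's theorem, $V_0$ is an algebraic cone.

If $X_i\subset\hat\Sigma$, the holomorphic map $(z,w)\mapsto[w]$ sends $X_i$ into $\mathbb{RP}^{n-p}$, which is totally real in $\CP^{n-p}$. So this map is constant, and $X_i\subset(\C^{p-1}\times\C y)\setminus\Sigma$ for a real vector $y\ne0$. The latter set is the union of two open complex half-planes of the same dimension as $X_i$. Thus $X_i$ is one of them. Only finitely many occur, because $\norm S(B_1)<\infty$.

Whenever both halves of a plane occur, we move the whole plane, with the smaller of the two multiplicities, into the algebraic cone. The remaining half-planes $H_j$ have distinct boundaries, and so $\partial H_j\subset\spt\partial S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x=0$, and take $\Phi$ and $L_a$ from Lemma \ref{lem:straight}. The current $\tilde T:=\Phi_\sharp T$ is pseudo-holomorphic for $\tilde J$, and $\spt\partial\tilde T\subset\Tan_0M\subset\Sigma$. By Wirtinger's inequality it is semicalibrated by $\varphi_a:=L_a^*\varphi_0$, for the pull-back of the Euclidean metric by $L_a$. Since $L_a\Sigma=\Sigma$, each $\varphi_a$ restricts to zero on $\Sigma$.

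Proposition \ref{prop:density}, with $Z=\Sigma$ and $G=0$, gives (a1) after a dilation. The map $L_a$ sends the tangent plane of $\tilde T$ at $a$ to a complex plane, so $\tau\le C\varpi(\abs a)$. Hence $\bD(r)\le C\varpi(r)^2$, and (a3) holds.

Theorem \ref{thm.precise} therefore applies to $\tilde T$, and the limit satisfies $\spt\partial S\subset\Tan_0M$. By \eqref{eq:undo}, $T_r$ has the same limit. If $\varpi(r)=Cr^\alpha$, the convergence has a power rate.
\end{proof}

\section{Remarks on semicalibrated currents and singular boundaries}\label{sec.remarks}

We first reduce dimension and codimension two to the complex case. The link between two-forms of comass one and complex structures is well known; see \cite{Bellettini2}.

\begin{lemma}\label{lem:reduction}
Let $T$ be as in Theorem \ref{thm:codim}, with no condition on $\partial T$. Let $\varpi$ be a modulus of $(g,\varphi)$, and suppose that $0\in\spt T$. There are $l\ge0$, a choice of sign, and a linear embedding of $\R^N\times\R^l$ in some $\C^n$, such that $T':=\pm T\times\cur{\R^l}$ has even dimension and
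\[
\tau\big(\vec T'(x,y)\big)\le C\varpi(\abs x)\qquad\text{for $\norm{T'}$-a.e.\ $(x,y)$ near }0 .
\]
\end{lemma}

\begin{proof}
We may assume that $g_0$ is Euclidean. If $m=2$, let $\psi_x:=\varphi_x$, and let $(e,f)$ be an oriented $g_x$-orthonormal basis of the tangent plane of $T$ at $x$. Otherwise let $\psi_x$ be the Hodge dual of $\varphi_x$, and let $(e,f)$ be such a basis of the normal plane. In both cases $\psi_x$ is a two-form of comass at most one, and $\psi_x(e,f)=1$.

Write $\psi_x=g_x(A_x\cdot,\cdot)$. Then $A_x$ is skew and has norm at most one with respect to $g_x$. Hence $A_xe=f$ and $A_xf=-e$, and so
\[
\abs{A_0e-f}+\abs{(A_0^2+\mathrm{Id})e}\le C\varpi(\abs x).
\]
Let $F:=\ker(A_0^2+\mathrm{Id})$, on which $A_0$ is an orthogonal complex structure. Since $A_0^2+\mathrm{Id}$ is symmetric, $\dist(e,F)\le C\varpi(\abs x)$. It follows that $e\wedge f$ is within $C\varpi(\abs x)$ of a positively oriented complex line of $F$.

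If $m=2$, we take $l=0$ and extend the complex structure of $F$ to a Euclidean space containing $\R^N$. Otherwise $\vec T(x)$ is within $C\varpi(\abs x)$ of the product of a complex hyperplane of $F$ with $F^\perp$, and this product is oriented in a way that does not depend on $x$. We take $l=\dim F^\perp$ and identify $F^\perp\times\R^l$ with $\C^l$.
\end{proof}

We note that $T'_r=\pm T_r\times\cur{\R^l}$. Test this current with forms $\vartheta\wedge\chi(y)\,dy_1\wedge\dots\wedge dy_l$, where $\chi$ is a fixed cut-off. It follows that the convergence of $T'_r$ implies that of $T_r$, and that a power rate is inherited.

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Let the point be $0\in\Gamma\cap\spt T$; at other points of $\Gamma$ the blow-ups vanish. We straighten $\Gamma$ as in Lemma \ref{lem:straight}(i). This preserves the moduli of $g$ and $\varphi$ up to a constant, and by \eqref{eq:undo} it does not change the conclusion. So we may assume that $\Gamma$ is a linear subspace.

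Every $m$-form restricts to zero on $\Gamma$. Hence Proposition \ref{prop:density} applies with $Z=\Gamma$ and $G=0$, and the density bound passes to the current $T'$ of Lemma \ref{lem:reduction}.

Let $2p=m+l$. The boundary of $T'$ lies in $\Gamma\times\R^l$, which has dimension $2p-1$. A complex linear automorphism moves this subspace into $\Sigma$, and changes $\tau$ and the density bound only by bounded factors. After a dilation, Assumption \ref{ass} holds with $G=0$ and $\bD(r)\le C\varpi(r)^2$. Theorem \ref{thm.precise} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Let the point be $0\in\spt T$, and let $G$ be the restriction of $\partial T$ to a small ball. We claim that \eqref{eq:angle} holds and that, for some $\alpha'>0$,
\begin{equation}\label{eq:G}
\norm G(B_r)\le Cr^{m-1},\qquad\abs{x\wedge\vec G(x)}\le C\abs x^{1+\alpha'}\quad\norm G\text{-a.e.}
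\end{equation}
Since the multiplicity is bounded, it suffices to check these bounds for $\cH^{m-1}\res\Gamma$, where $\Gamma$ is one of the submanifolds through $0$, or the subanalytic set.

For a $C^{1,\alpha}$ submanifold, \eqref{eq:G} is clear. Given $a$, let $\bar a\in\Gamma$ be a nearest point and put $h=\abs{a-\bar a}$. For $x\in\Gamma$ and $s=\abs{x-\bar a}$ we have
\[
\abs{(x-a)\wedge\vec\Gamma(x)}\le h+Cs^{1+\alpha},\qquad\abs{x-a}\ge(h+s)/3 .
\]
So the integral in \eqref{eq:angle} is at most $C\int_0^1(h+s^{1+\alpha})(h+s)^{-2}\,ds\le C$.

For a compact subanalytic set we use standard facts from \cite{BM}. The number of connected components of its intersection with an affine subspace is uniformly bounded. Crofton's formula then gives the first bound in \eqref{eq:G}. It also gives \eqref{eq:angle}, since that integral is the area, counted with multiplicity, of the radial projection of $\Gamma$ from $a$. Finally, the supremum of $\abs{x\wedge\vec\Gamma(x)}/\abs x$ over the regular points in $B_r$ is a subanalytic function of $r$. It tends to $0$ by the curve selection lemma, so it is $O(r^{\alpha'})$. This proves the claim.

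A pseudo-holomorphic $T$ is semicalibrated by $L_a^*\varphi_0$, where $L_a$ is built from $J$ as in Lemma \ref{lem:straight}(ii). In this case we put $T'=T$. In the other cases we take $T'$ from Lemma \ref{lem:reduction}. Proposition \ref{prop:density}, with $Z=\{0\}$, gives the density bound for $T$, and hence for $T'$.

The bounds \eqref{eq:G} pass to $\partial T'$, because the added directions are tangent to it. So, after a dilation, $T'$ and $\partial T'$ satisfy Assumption \ref{ass}, with $\bD(r)$ bounded by a positive power of $r$. We conclude by Theorem \ref{thm.precise}(ii) and (iii).
\end{proof}

\begin{remark}\label{rem:sharp}
The condition on $\Tan_xM$ in Theorem \ref{thm:main} is needed. If $M=\C^p\subset\C^n$, every open subset of $M$ defines an admissible current, and such a set need not have a tangent cone. Integrality is needed already in the interior, by Kiselman's example \cite{Kiselman}.

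The Dini condition on $J$ is sharp, even for a flat boundary. Let $\varpi$ be a modulus that is not Dini, and put $\phi(r):=\int_r^1\varpi(t)\,dt/t$. For $x=(z,w)\in\C^p\times\C$ define
\[
\Psi(x):=\big(z,e^{i\phi(\abs x)}w\big).
\]
This map is bi-Lipschitz near $0$, and $D\Psi$ differs from a unitary map by $O(\varpi(\abs x))$. Let $J$ be the push-forward of the standard structure, with $J(0)=i$. Then $\abs{J(x)-i}\le C\varpi(\abs x)$. By concavity, $r\varpi'(r)\le\varpi(r)$, so that $\abs{DJ(x)}\le C\varpi(\abs x)/\abs x$. Thus $J$ has modulus $C\varpi$.

Let $H:=\{w=0,\ \operatorname{Im}z_1>0\}$, which is fixed by $\Psi$. The current
\[
T:=\cur H+\Psi_\sharp\cur{\{w=z_1\}}
\]
is pseudo-holomorphic, and its boundary is the linear subspace $\partial H$. Since $\phi(r)\to\infty$ and $r\phi'(r)\to0$ as $r\to0$, every current $\cur H+\cur{\{w=e^{is}z_1\}}$ with $s\in\R$ is a tangent cone of $T$ at $0$.
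\end{remark}

\end{document}
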